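\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Superelliptic equations: an elementary proof]{An elementary proof of explicit bounds for superelliptic equations over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

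\begin{abstract}
Let $O_S$ be a ring of $S$-integers in a number field, $f\in O_S[X]$ and $b\in O_S\setminus\{0\}$. B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha used Baker's theory to bound explicitly the height of $x$ and the exponent $m$ in the equation $f(x)=by^m$, where $x,y\in O_S$. We give a short self-contained proof of both of their theorems, with bounds no larger than theirs. It needs no estimate for linear forms in logarithms, no result on Thue or unit equations, and no information on fundamental units, regulators or class numbers. Both theorems follow from one approximation statement, which we prove with the box principle and a single determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\Z[X]$ be separable of degree $n\ge2$, let $m\ge2$, and consider the equation
$$
f(x)=y^m .
$$
The finiteness of its set of integer solutions for $mn\ge6$ goes back to Siegel \cite{Siegel}. Baker \cite{Baker} bounded these solutions by means of linear forms in logarithms, and with the same tool Schinzel and Tijdeman \cite{SchTij} bounded $m$ when $|y|>1$. For the equation $f(x)=by^m$ in $S$-integers of a number field, both results were made completely explicit by B\'erczes, Evertse and Gy\H ory \cite{BEG}. B\'erczes, Bugeaud, Gy\H ory, Mello, Ostafe and Sha \cite{BBGMOS} then admitted multiple roots and replaced the height of $b$ by its $S$-norm.

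The proofs in \cite{BBGMOS} rest on the estimates of Matveev \cite{Matveev} and Yu \cite{Yu} for linear forms in many logarithms, and on the bounds of Gy\H ory and Yu \cite{GY} for Thue equations and systems of Pell equations. They also need small fundamental $S$-units and estimates for regulators, class numbers and small heights.

For fixed $m$, lighter routes to effectivity are known, all passing through Diophantine approximation in a finitely generated group. Bombieri \cite{Bom} and Bombieri and Cohen \cite{BC} use the Thue--Siegel method. Bugeaud \cite{Bug98} and Bilu and Bugeaud \cite{BiBu} use estimates for linear forms in two logarithms. Calegari, Dimitrov and Tang \cite{CDT}, who also survey these methods, use arithmetic holonomy bounds. As for the theorem of Schinzel and Tijdeman, it is remarked in \cite{BBGMOS} that no proof outside Baker's theory was available.

The aim of this paper is to prove both theorems of \cite{BBGMOS} from textbook algebraic number theory. The argument runs as follows. A large solution yields a number $z$ which is very close to $1$ at some places, and whose ideal is almost a high power outside $S$. The box principle gives a number $w\ne1$ which has, on average over all places, nearly the size of a small fractional power $z^{-\theta}$, and which is moderately close to $1$ where $z$ is very close. The numbers $w^iz^j$ with $j$ near $\theta i$ then have small height, and at those places they are well approximated by a polynomial in $i$. By the product formula they are the values of a rational function of $i$ of low degree. This is impossible, since they are multiplied by $w$ when $i$ increases by $1$.

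The closest earlier arguments are those of \cite{Bug98,BiBu}, and several ingredients are borrowed. Reducing to two numbers by the box principle is an idea of Stark and Bombieri; see \cite{Bom} and \cite[Section 1]{CDT}. Our determinant is a very special interpolation determinant for Schneider's method, as in \cite{Laurent,LMN,BuLa}, and its non-vanishing is the simplest case of the zero lemma in \cite{LMN}. The use of binomial polynomials is Feldman's (see \cite{BugB}), and the advantage of numbers close to $1$ has been known since Shorey \cite{Shorey}.

We add two observations. First, the box principle can also force $w$ to be close to $1$. Then first powers of $w^iz^j$ suffice in the determinant, and its analytic estimate becomes the binomial theorem. Secondly, $w$ can be built from the ideal of $z$, without generators of a group. This is why one statement bounds both $x$ and $m$.

\section{Main results}

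\subsection{Notation}

For a number field $L$, we write $d_L$ for its degree, $D_L$ for its discriminant and $N\fa$ for the norm of a fractional ideal $\fa$. For a place $v$ of $L$, the absolute value $|\cdot|_v$ extends the usual real or $p$-adic one on $\Q$, and
$$
d_v=[L_v:\Q_v],\qquad \mu_v=d_v/d_L .
$$
The weights $\mu_v$ of the infinite places add up to $1$. For $z\in L^*$ we have $\sum_v\mu_v\log|z|_v=0$, and the absolute logarithmic height of $z$ is
$$
\h(z)=\sum_v\mu_v\log^+|z|_v=\frac12\sum_v\mu_v\bigl|\log|z|_v\bigr| .
$$
Here $\log^+=\max(0,\log)$, and similarly $\log^*=\max(1,\log)$. We identify finite places with prime ideals, so that $d_\fp\log|z|_\fp=-\ord_\fp(z)\log N\fp$. A polynomial $g$ with coefficients $g_j$ has height $H(g)=\prod_v\max_j(1,|g_j|_v)^{\mu_v}$. For a finite set $V$ of places, $P_V$ and $Q_V$ are the maximum and the product of the norms of the prime ideals in $V$; both are $1$ if there are none.

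We fix a number field $K$ of degree $d$ and a set $S$ of $s$ places of $K$, which contains the infinite places and $s'$ finite ones. Thus $d\le2s$. The $S$-norm of a non-zero $b\in O_S$ is $N_S(b)=\prod_{\fp\notin S}N\fp^{\ord_\fp b}$, and $\log N_S(b)\le d\,\h(b)$.

\subsection{Bounding the solutions}

Let $f\in O_S[X]$ have degree $n\ge2$, and write
$$
f(X)=a_0\prod_{i=1}^r(X-\alpha_i)^{e_i},\qquad f^*(X)=a_0\prod_{i=1}^r(X-\alpha_i)
$$
with distinct $\alpha_i$. By Gauss's lemma, $f^*\in O_S[X]$. Given a non-zero $b\in O_S$ and an integer $m\ge2$, we study the equation
\begin{equation}\label{eq:super}
f(x)=by^m\qquad\text{in } x,y\in O_S .
\end{equation}
Put $m_i=m/\gcd(m,e_i)$, and number the roots so that $m_1\ge\dots\ge m_r$. The following is \cite[Theorem 2.1]{BBGMOS}.

\begin{theorem}\label{T1}
Assume that $(m_1,\dots,m_r)$ is neither $(2,2,1,\dots,1)$ nor of the form $(k,1,\dots,1)$. Let $(x,y)$ be a solution of \eqref{eq:super}.
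\begin{enumerate}
\item[(i)] If $m_1=m_2=m_3=2$, then
$$
\h(x)\le(16r^3s)^{80r^4s}|D_K|^{8r^3}H(f^*)^{50dr^4}Q_S^{20r^3}N_S(b)^{16r^3}.
$$
\item[(ii)] If $\gcd(m_i,m_j)\ge3$ for some $i\ne j$, then
$$
\h(x)\le(6rs)^{14m^3r^3s}|D_K|^{2m^2r^2}H(f^*)^{8dm^2r^3}Q_S^{3m^2r^2}N_S(b)^{2m^2r^2}.
$$
\item[(iii)] In all other cases $m_1\ge3$, $m_2\ge2$, and
\begin{align*}
\h(x)\le{}&(2r)^{16dm^9r^3}(12m^5s)^{28m^{10}s}|D_K|^{2m^8r^2}\\
&\times H(f^*)^{32dm^9r^3}Q_S^{6m^8r^2}N_S(b)^{4m^8r^2}.
\end{align*}
\end{enumerate}
\end{theorem}

The condition on the $m_i$ is LeVeque's \cite{LeV}. Earlier effective results are due, among others, to Brindza \cite{Brindza}, Voutier \cite{Voutier} and Bugeaud \cite{Bug97}.

We treat the three cases together. Put
\begin{equation}\label{eq:nu}
\nu=4r^3,\qquad \nu=m^2r^2,\qquad \nu=m^4r^2
\end{equation}
in cases (i), (ii) and (iii), respectively. In each case the proof also gives
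\begin{equation}\label{eq:uniform}
\h(x)\le\Bigl(\bigl(10^{22}\nu^2(rH(f^*))^{3r}\bigr)^d\,|D_K|\,Q_S^{104}N_S(b)\Bigr)^\nu .
\end{equation}
Unlike the proof of (iii) in \cite{BBGMOS}, ours does not need the two chosen roots to have degree at most $2$ over $K$. This matters for tuples such as $(3,2,2,2)$.

\subsection{Bounding the exponent}

\begin{theorem}\label{T2}
Assume that $r\ge2$ and that \eqref{eq:super} has a solution in which $y$ is neither $0$ nor an $S$-unit. Then
$$
m\le(10n^2s)^{38ns}H(f)^{2nd}|D_K|^nP_S^n(\log^*P_S)^{ns}\log^*N_S(b).
$$
\end{theorem}

This contains \cite[Theorem 2.2]{BBGMOS}, where the bound is $2C\log C$ with
$$
C=4^{12n^2s}(10n^2s)^{38ns}H(f)^{12nd}|D_K|^{6n}P_S^{n^2}(\log^*P_S)^{3ns}\log^*N_S(b).
$$
A bound linear in $\log^*N_S(b)$ is obtained there when $S$ has no finite places. The hypothesis $r\ge2$ is used tacitly in \cite{BBGMOS}. It is necessary, as the example $f=X^2$, $b=1$, $(x,y)=(2^m,4)$ over $\Z$ shows.

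\section{Auxiliary results}

\subsection{Heights and discriminants}

We use freely the rules
$$
\h(\alpha\beta)\le\h(\alpha)+\h(\beta),\qquad \h(\alpha\pm\beta)\le\h(\alpha)+\h(\beta)+\log2
$$
and $\h(\alpha^k)=|k|\h(\alpha)$; see \cite[Chapter 1]{BG}. If $g\in K[X]$ has degree $n$, leading coefficient $a$ and roots $\rho_1,\dots,\rho_n$, then
\begin{equation}\label{eq:roots}
\begin{gathered}
\h(a\rho_i)\le\log(2H(g)),\qquad \sum_i\h(\rho_i)\le\log\bigl(\sqrt{n+1}\,H(g)\bigr),\\
\h(\Res(g,g'))\le2n\log(nH(g)).
\end{gathered}
\end{equation}
At the infinite places these come from the inequalities of Cauchy, Landau and Hadamard, respectively. At the finite places they come from Gauss's lemma and the ultrametric inequality.

Both parts of the next lemma are classical; for the second, compare \cite{Silverman}.

\begin{lemma}\label{L:disc}
Let $L/K$ be an extension of degree $q$.
\begin{enumerate}
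\item[(i)] If all ramification indices of $L/K$ divide the positive integer $E$, then $|D_L|\le\bigl(|D_K|E^d\prod N\fp\bigr)^q$, where $\fp$ runs over the primes of $K$ ramified in $L$.
\item[(ii)] If $L=K(\alpha_1)$, then $|D_L|\le|D_K|^nn^{2nd}H(f)^{(2n-2)d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|D_L|=|D_K|^qN\fd$, where $\fd$ is the relative discriminant.

(i) A prime $\mathfrak P$ with ramification index $e$ occurs in the different with exponent at most $e-1+\ord_{\mathfrak P}(e)$; see \cite[Chapter III, Theorem 2.6]{Neukirch}. Hence the different divides $E\prod\fp$, and we take norms.

(ii) Let $g$ be the monic minimal polynomial of $\alpha_1$ over $K$, with discriminant $D(g)$. For a place $v$ of $K$ put $\Pi_v=\prod_{g(\rho)=0}\max(1,|\rho|_v)$. If $v$ is finite, Gauss's lemma gives $c\in K$ with $|c|_v=1/\Pi_v$, and shows that the coefficients of $cg(X)/(X-\alpha_1)$ are integral above $v$. They are polynomials in $\alpha_1$ of degrees $0,\dots,q-1$ with leading coefficient $c$. Replacing the first by $1$, we get a basis of discriminant $c^{2q-2}D(g)$. So $|\fd|_v^{-1}\le\Pi_v^{2q-2}/|D(g)|_v$. If $v$ is infinite, Hadamard's inequality gives $1\le q^q\Pi_v^{2q-2}/|D(g)|_v$. By the product formula and \eqref{eq:roots},
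$$
(N\fd)^{1/d}\le n^n(n+1)^{n-1}H(f)^{2n-2}\le n^{2n}H(f)^{2n-2},
$$
as required.
\end{proof}

\subsection{Approximation to $1$}

In the rest of this section, $L$ is any number field, $V$ is a finite set of places of $L$, and $G\ge100$ is an integer. We put $G_v=G$ for infinite $v$ and $G_v=1$ for finite $v$. The following statement takes the place of Baker's theory.

\begin{proposition}\label{P:main}
Let $T$ consist of the infinite places and $t$ finite places of $L$, and put $Y=1+G\,d_L^{-1}\log Q_T$. Let $z\in L\setminus\{0,1\}$, and let $A\ge1$ and $0<k\le\h(z)$ be real numbers. Assume that
\begin{equation}\label{eq:power}
\frac1{d_L}\sum_{\fp\notin T}\dist(\ord_\fp z,\,k\Z)\log N\fp\le A
\end{equation}
and
\begin{equation}\label{eq:close}
\sum_{v\in V}\mu_v\log^+\frac1{|z-1|_v}\ge\frac{50}{G}\,\h(z).
\end{equation}
Then
$$
k\le A\,G^{10d_L}|D_L|\,Q_V\,Y^t .
$$
\end{proposition}

We prove it after two lemmas. In both of them, positive real numbers $\lambda_v$ $(v\in V)$ are given, and $\lambda=\sum_{v\in V}\mu_v\lambda_v$. For $z,w\in L^*$ and $0\le\theta\le1/G$, we consider the conditions
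\begin{gather}
\sum_v\mu_v\bigl|\log|w|_v+\theta\log|z|_v\bigr|\le5/G,\label{eq:w1}\\
|w-1|_v\le e^{-\lambda_v}/G_v\qquad(v\in V),\label{eq:w2}
\end{gather}
where the sum is over all places of $L$.

\subsection{The determinant}

\begin{lemma}\label{L:det}
Assume \eqref{eq:w1}, \eqref{eq:w2} and $w\ne1$. Let $M$ be a positive integer such that $|z-1|_v\le e^{-M\lambda_v}/G_v$ for all $v\in V$. Then
$$
\lambda\le5\log G+\frac{8\,\h(z)}{GM}.
$$
\end{lemma}

\begin{proof}
By averaging, some arc of length $3/G$ in $\R/\Z$ contains $\theta i$ for at least $3M$ of the integers $0\le i<GM$. Subtracting the least of these integers from the others, we find $3M$ pairs of integers $(i,j)$, with distinct $i$, such that
$$
0\le i<GM,\qquad 0\le j\le M,\qquad |\theta i-j|\le3/G .
$$
Let $\cP$ consist of these pairs and their translates $(i+1,j)$. On $\cP$ we have $i\le GM$ and $|\theta i-j|\le4/G$, and therefore
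$$
\log|w^iz^j|_v\le U_v:=GM\bigl|\log|w|_v+\theta\log|z|_v\bigr|+\frac4G\bigl|\log|z|_v\bigr| .
$$
Here $U_v\ge0$, and $\sum_v\mu_vU_v\le5M+8\h(z)/G$ by \eqref{eq:w1}.

Consider the matrix with rows indexed by $(i,j)\in\cP$ and with the $3M$ columns
$$
\binom ia\quad(0\le a<2M),\qquad\qquad\binom ia w^iz^j\quad(0\le a<M).
$$
We claim that its rank is $3M$. A relation between the columns has the form $F_0(i)=F_1(i)w^iz^j$ on $\cP$, with polynomials of degrees $\deg F_0<2M$ and $\deg F_1<M$. The polynomial
$$
F_0(X+1)F_1(X)-wF_0(X)F_1(X+1)
$$
then has $3M$ zeros and degree less than $3M$, so it vanishes. Since $w\ne1$, comparing leading coefficients shows that one of $F_0,F_1$ is zero. The other then has $3M$ zeros and is zero too. This proves the claim.

Fix a non-zero minor $\Delta$ of order $3M$. Let $\Delta(\rho)$ be obtained from it by replacing each $w^iz^j$ by a variable $\rho_{ij}$. This is a form of degree $M$ with integer coefficients, and
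\begin{equation}\label{eq:form}
|\Delta(\rho)|_v\le C_v\max|\rho_{ij}|_v^M,\qquad
C_v=\begin{cases}1&\text{if $v$ is finite},\\ G^{5M^2/2}e^{3M^2}&\text{if $v$ is infinite}.\end{cases}
\end{equation}
To see this for infinite $v$, assume $\max|\rho_{ij}|_v=1$ and divide each column of index $a$ by $G^a$. This removes a factor $G^{(5M^2-3M)/2}$. The absolute values in each row now add up to at most $2(1+1/G)^{GM}\le2e^M$, and $2^{3M}\le G^{3M/2}$. Thus \eqref{eq:form} holds. In particular, $|\Delta|_v\le C_ve^{MU_v}$ for every $v$.

For $v\in V$ we can do better. Put $p(X)=\sum_{a<M}\binom Xa(w-1)^a$. For $a<M$ the polynomial $\binom Xa p(X)$ has degree less than $2M$. So column operations give $\Delta=\Delta(\rho)$ with
$$
\rho_{ij}=w^iz^j-p(i)=\sum_{a\ge M\text{ or }c\ge1}\binom ia\binom jc(w-1)^a(z-1)^c .
$$
In each term, $|(w-1)^a(z-1)^c|_v\le G_v^{-a-c}e^{-M\lambda_v}$. Hence $|\rho_{ij}|_v\le e^{-M\lambda_v}$ if $v$ is finite, and
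$$
|\rho_{ij}|_v\le(1+1/G)^{i+j}e^{-M\lambda_v}\le e^{2M}e^{-M\lambda_v}
$$
if $v$ is infinite. Now \eqref{eq:form} and the product formula give
$$
0\le\frac52M^2\log G+5M^2-M^2\lambda+M\Bigl(5M+\frac{8\h(z)}G\Bigr).
$$
Since $10\le\frac52\log G$, the lemma follows.
\end{proof}

\subsection{The box principle}

The next proof is a quantitative form of the usual proof, by Minkowski's theorem, that the group of idele classes of norm one is compact.

\begin{lemma}\label{L:box}
Keep the notation of Proposition \ref{P:main} and assume \eqref{eq:power}. Suppose that $|z-1|_v\le e^{-\lambda_v}/G_v$ for all $v\in V$, and that
$$
k\ge AGY^tW,\qquad\text{where }\ W=(12Ge^\lambda)^{d_L}|D_L|\,Q_V .
$$
Then \eqref{eq:w1} and \eqref{eq:w2} hold for some $w\in L^*$ and some $\theta\in[1/k,1/G]$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the distance to $\Z$. The interval $[0,1/(AG)]$ contains more than $Y^tW$ multiples $\theta$ of $1/k$. Cut $[0,1)^t$ into $\lfloor Y\rfloor^t$ equal cubes, and sort these $\theta$ by the fractional parts of $\theta\ord_\fp z$ for $\fp\in T$. Take a largest class and subtract its least element from all its members. We obtain a set $\Theta$ of more than $W$ multiples of $1/k$ in the same interval, with $\|\theta\ord_\fp z\|\le1/\lfloor Y\rfloor$ for $\fp\in T$. For $\fp\notin T$ we have $\|\theta\ord_\fp z\|\le\theta\dist(\ord_\fp z,k\Z)$. Hence
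\begin{equation}\label{eq:round}
\frac1{d_L}\sum_\fp\|\theta\ord_\fp z\|\log N\fp\le\frac2G\qquad(\theta\in\Theta).
\end{equation}

For $\theta\in\Theta$, let $\fa_\theta$ be the fractional ideal whose exponent at each $\fp$ is an integer nearest to $\theta\ord_\fp z$. By \eqref{eq:round}, $N\fa_\theta$ and $|N_{L/\Q}(z)|^\theta$ agree up to a factor of at most $e^{2d_L/G}$. Put $R=|D_L|^{1/(2d_L)}e^{2/G}$. By Minkowski's convex body theorem there is a non-zero $\xi_\theta\in\fa_\theta$ such that the numbers
$$
\omega_{\theta,v}=\xi_\theta\,|z|_v^{-\theta}\in L_v\qquad(v\mid\infty)
$$
have absolute value at most $R$. Write $(\xi_\theta)=\fa_\theta\fc_\theta$ with an integral ideal $\fc_\theta$. The product $\prod_{v\mid\infty}(|\omega_{\theta,v}|/R)^{d_v}$ lies between $N\fc_\theta\,|D_L|^{-1/2}e^{-4d_L/G}$ and $1$. It is therefore at least its own square, and so
\begin{equation}\label{eq:vol}
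\prod_{v\mid\infty}\bigl(|\omega_{\theta,v}|/R\bigr)^{d_v}\ge(N\fc_\theta)^2|D_L|^{-1}e^{-8d_L/G}.
\end{equation}

For infinite $v$ put $\eps_v=e^{-\lambda_v}/G$, where $\lambda_v=0$ if $v\notin V$. Let $\cB_\theta\subset\prod_{v\mid\infty}L_v$ be the product of the intervals or discs with centres $\omega_{\theta,v}$ and radii $\eps_v|\omega_{\theta,v}|/5$. All the $\cB_\theta$ lie in the product $\cB$ of the intervals or discs with centre $0$ and radius $1.002R$. By \eqref{eq:vol} and $5.01e^{8/G}<6$,
\begin{equation}\label{eq:ratio}
\frac{\operatorname{vol}\cB}{\operatorname{vol}\cB_\theta}\le\frac{(6G)^{d_L}|D_L|}{(N\fc_\theta)^2}\prod_{v\mid\infty}e^{d_v\lambda_v}.
\end{equation}

Say that $\theta',\theta''\in\Theta$ have the same type if $\fc_{\theta'}=\fc_{\theta''}$ and $|\xi_{\theta'}/\xi_{\theta''}-1|_\fp\le e^{-\lambda_\fp}$ for all finite $\fp\in V$. At such a prime $z$ is a unit, so $\ord_\fp\xi_\theta=\ord_\fp\fc_\theta$. Moreover, the inequality $|u-1|_\fp\le e^{-\lambda_\fp}$ defines a subgroup of index at most $N\fp\cdot e^{d_\fp\lambda_\fp}$ in the group of local units. So each ideal $\fc$ accounts for at most $Q_V\prod_{\fp\in V}e^{d_\fp\lambda_\fp}$ types. If the sets $\cB_\theta$ of each type were pairwise disjoint, then \eqref{eq:ratio} would give
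$$
\#\Theta\le(6Ge^\lambda)^{d_L}|D_L|\,Q_V\sum_\fc(N\fc)^{-2}\le W,
$$
because $\zeta_L(2)\le\zeta(2)^{d_L}\le2^{d_L}$. Hence there are $\theta'<\theta''$ of the same type such that $\cB_{\theta'}$ meets $\cB_{\theta''}$. Put
$$
\theta=\theta''-\theta',\qquad w=\xi_{\theta'}/\xi_{\theta''} .
$$

Since $(w)=\fa_{\theta'}\fa_{\theta''}^{-1}$, the finite places contribute at most $4/G$ to the sum in \eqref{eq:w1}, by \eqref{eq:round}. At an infinite place,
$$
w|z|_v^\theta=\frac{\omega_{\theta',v}}{\omega_{\theta'',v}}=\frac{1+\delta''}{1+\delta'}\qquad\text{with }\ |\delta'|,|\delta''|\le\eps_v/5 .
$$
This number is within $\eps_v/2$ of $1$. So the infinite places contribute at most $1/G$, and \eqref{eq:w1} holds. For finite $v\in V$, \eqref{eq:w2} holds by the definition of type. For infinite $v\in V$, the bounds $|z-1|_v\le\eps_v$ and $\theta\le1/100$ show that $|z|_v^{-\theta}$ is within $\eps_v/50$ of $1$. Hence $|w-1|_v\le\eps_v$.
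\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Suppose that the conclusion fails. Then $\h(z)\ge k>G^{10}$. Put
$$
\Lambda_v=\log^+\frac1{G_v|z-1|_v},\qquad\Lambda=\sum_{v\in V}\mu_v\Lambda_v\ge\frac{50}G\h(z)-\log G,
$$
and remove from $V$ the places with $\Lambda_v=0$. Choose
$$
\lambda=7\log G,\qquad\lambda_v=\lambda\Lambda_v/\Lambda,\qquad M=\lfloor\Lambda/\lambda\rfloor .
$$
Then $M\lambda\ge\Lambda-\lambda\ge40\h(z)/G$. In particular $M\ge1$. Also $|z-1|_v\le e^{-M\lambda_v}/G_v$ for $v\in V$.

As $G(12G^8)^{d_L}\le G^{10d_L}$, Lemma \ref{L:box} provides $w$ and $\theta$. If $w=1$, then \eqref{eq:w1} reads $2\theta\h(z)\le5/G$, whereas $\theta\h(z)\ge\h(z)/k\ge1$. So $w\ne1$, and Lemma \ref{L:det} gives $\lambda\le5\log G+\lambda/5$. This contradicts $\lambda=7\log G$.
\end{proof}

\section{Preparations for proving Theorem \ref{T1}}

The hypothesis of Theorem \ref{T1} implies that $r\ge2$ and $m_2\ge2$, and that we are in case (i) if $m_1=2$. This proves the first assertion of (iii). Note that $r\ge3$ in case (i), and $m\ge3$ in the other cases.

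In this section and the next we put $H=H(f^*)$ and $\eta=\log(2H)$, and $\nu$ is given by \eqref{eq:nu}. Let $(x,y)$ be a solution of \eqref{eq:super} with $y\ne0$. The numbers $x_0=a_0x$ and $\beta_i=a_0\alpha_i$ are integral over $O_S$, and
\begin{equation}\label{eq:monic}
\prod_{i=1}^r(x_0-\beta_i)^{e_i}=a_0^{n-1}by^m\ne0 .
\end{equation}
By \eqref{eq:roots}, each of $\log2$, $\h(a_0)$ and $\h(\beta_i)$ is at most $\eta$, so $\h(\beta_i-\beta_j)\le3\eta$.

We use Siegel's identities. In case (iii) we first extract one more root, as in \cite{Voutier,BBGMOS}. The radicals are adjoined directly, and the resulting field is controlled through its ramification alone, in the manner of Chevalley and Weil; compare \cite{Bilu}.

\begin{lemma}\label{L:siegel}
There are an extension $L/K$ of degree at most $\nu$ and a number $z\in L\setminus\{0,1\}$ with the following properties, where $T$ is the set of places of $L$ above $S$:
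\begin{gather}
\sum_{v\notin T}\mu_v\bigl|\log|z|_v\bigr|\le9\eta,\qquad\sum_{v\notin T}\mu_v\bigl|\log|1-z|_v\bigr|\le9\eta,\label{eq:unit}\\
\h(x)\le\nu(\h(z)+\eta),\label{eq:xz}\\
|D_L|\le\bigl((\nu^2r^{3r}H^{2r})^d\,|D_K|\,Q_SN_S(b)\bigr)^\nu.\label{eq:DL}
\end{gather}
\end{lemma}

\begin{proof}
In each case we take $z=u_1/u_3$, where $u_1+u_2=u_3$ and the $u_j$ divide, in the ring of all numbers integral over $O_S$, some $\gamma\in L^*$ with $\h(\gamma)\le9\eta$. Then $1-z=u_2/u_3$, and $|\gamma|_v\le|u_j|_v\le1$ at all places not above $S$. This gives \eqref{eq:unit}.

\smallskip
\emph{Case} (i). Choose $\tau_i$ with $\tau_i^2=x_0-\beta_i$ for $i=1,2,3$, and put
\begin{gather*}
u_1=\tau_1-\tau_2,\qquad u_2=\tau_2-\tau_3,\qquad u_3=\tau_1-\tau_3,\\
\gamma=(\beta_1-\beta_2)(\beta_2-\beta_3)(\beta_1-\beta_3),\qquad
L=K(\beta_1,\beta_2,\beta_3,\tau_2/\tau_1,\tau_3/\tau_1).
\end{gather*}
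Then $[L:K]\le4r^3$. We have
$$
2\tau_1=u_1+\frac{\beta_2-\beta_1}{u_1}=u_3+\frac{\beta_3-\beta_1}{u_3},
$$
and substituting $u_1=zu_3$ gives $(1-z)u_3^2=(\beta_2-\beta_1)/z-(\beta_3-\beta_1)$. We obtain in turn $\h(u_3)\le\h(z)+4\eta$, $\h(\tau_1)\le2\h(z)+13\eta$ and $\h(x)\le4\h(z)+29\eta$. This implies \eqref{eq:xz}.

\smallskip
\emph{Cases} (ii) \emph{and} (iii). In case (ii), renumber the roots so that $\ell=\gcd(m_1,m_2)\ge3$, and put $\tilde x=x_0$ and $\tilde\beta_j=\beta_j$. In case (iii), put $\ell=m_1$, let $\tilde x$ be an $m_2$-th root of $x_0-\beta_2$, and let $\tilde\beta_1,\dots,\tilde\beta_{m_2}$ be the $m_2$-th roots of $\beta_1-\beta_2$, so that
\begin{equation}\label{eq:iii}
\prod_{j=1}^{m_2}(\tilde x-\tilde\beta_j)=x_0-\beta_1 .
\end{equation}
In both cases $\ell\ge3$, $\ell\mid m$ and $\h(\tilde\beta_j)\le2\eta$. Choose $\tau_j$ with $\tau_j^\ell=\tilde x-\tilde\beta_j$ for $j=1,2$, and put $\tau=\tau_1/\tau_2$. Let $\zeta$ and $\zeta_m$ be roots of unity of orders $\ell$ and $m$, and put
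\begin{gather*}
u_1=\tau_1-\zeta\tau_2,\qquad u_2=\zeta\tau_1-\tau_2,\qquad u_3=(1+\zeta)(\tau_1-\tau_2),\\
\gamma=(1+\zeta)(\tau_1^\ell-\tau_2^\ell)=(1+\zeta)(\tilde\beta_2-\tilde\beta_1),\\
L=K(\beta_1,\beta_2,\zeta_m,\tilde x,\tilde\beta_1,\tau).
\end{gather*}
Then $\gamma\ne0$ and $\h(\gamma)\le6\eta$. The degree $[L:K]$ is at most $m^2r^2$ in case (ii) and at most $m^4r^2$ in case (iii). The identities
$$
(1+\zeta)z-1=\frac{1-\zeta}{\tau-1},\qquad\tilde x=\tilde\beta_2+\frac{\tilde\beta_2-\tilde\beta_1}{\tau^\ell-1}
$$
give $\h(\tau)\le\h(z)+4\eta$ and $\h(\tilde x)\le\ell\,\h(\tau)+9\eta\le m(\h(z)+7\eta)$. Finally, $\h(x)\le\h(\tilde x)+\eta$ in case (ii), and $\h(x)\le m\,\h(\tilde x)+3\eta$ in case (iii). This implies \eqref{eq:xz}.

\smallskip
\emph{The discriminant.} Put $m_0=2$ in case (i) and $m_0=m$ otherwise. Let $\delta=\Res(f^*,(f^*)')$, which is $\pm a_0$ times the discriminant of $f^*$. We show that $L/K$ is unramified at each prime $\fp\notin S$ which does not divide $m_0b\delta$. Take any $K$-embedding of $\overline K$ in $\overline{K_\fp}$, and let $F$ be the maximal unramified extension of $K_\fp$. We have to show that $L\subset F$.

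By Hensel's lemma, the $\beta_i$ lie in $F$, and they are pairwise incongruent. So at most one of the numbers $x_0-\beta_i$ is a non-unit, and \eqref{eq:monic} gives $m_i\mid\ord_\fp(x_0-\beta_i)$ for all $i$. Again by Hensel's lemma, if $q\mid m_0$, then $F$ contains all $q$-th roots of any element of $F^*$ whose order at $\fp$ is divisible by $q$. This settles cases (i) and (ii). In case (iii) it shows that $\tilde x$ and the $\tilde\beta_j$ lie in $F$. The $\tilde\beta_j$ are pairwise incongruent, being the $m_2$-th roots of a unit. So \eqref{eq:iii} gives $\ell\mid\ord_\fp(\tilde x-\tilde\beta_j)$ for all $j$, and $\tau_1,\tau_2\in F$.

By \eqref{eq:roots}, the product of the norms of the ramified primes is thus at most $Q_SN_S(b)\,\nu^d(rH)^{2rd}$. The field $L'=L(\beta_1,\dots,\beta_r)$ is reached from $K$ by a tower of Galois extensions: first adjoin all the $\beta_i$, then the $m_0$-th roots of unity, and then the radicals one at a time. Hence all ramification indices of $L/K$ divide $[L':K]$, which is at most $r^r\nu$. Now \eqref{eq:DL} follows from Lemma \ref{L:disc}(i).
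\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $Y=1+100d^{-1}\log Q_S$. We first show that
\begin{equation}\label{eq:master}
\h(x)\le\Bigl(\bigl(10^{21}\nu^2(rH)^{3r}\bigr)^d\,|D_K|\,Q_S^2N_S(b)\,Y^{s'}\Bigr)^\nu .
\end{equation}
If $y=0$, then $x$ is a root of $f^*$ and $\h(x)\le2\eta$. So assume $y\ne0$, and take $L$, $T$ and $z$ from Lemma \ref{L:siegel}. If $\h(z)\ge20\eta$, then by \eqref{eq:unit}
$$
\sum_{v\in T}\mu_v\log^+\frac1{|z-1|_v}\ge\h(1-z)-9\eta\ge\h(z)-10\eta\ge\frac12\h(z).
$$
So Proposition \ref{P:main} applies with $V=T$, $G=100$, $k=\h(z)$ and $A=9\eta$. We have $t\le\nu s'$, $Q_T\le Q_S^\nu$ and $d_L^{-1}\log Q_T\le d^{-1}\log Q_S$. Hence
$$
\h(z)\le9\eta\cdot10^{20d\nu}|D_L|\,Q_S^\nu\,Y^{\nu s'},
$$
and this is also true if $\h(z)<20\eta$. Since $\nu\ge36$, we have $10\nu\eta\le(2H)^\nu$. So \eqref{eq:master} follows from \eqref{eq:xz} and \eqref{eq:DL}.

It remains to compare constants. We have
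\begin{equation}\label{eq:Y}
Y^{s'}\le(100s)^sQ_S\qquad\text{and}\qquad Y^{s'}\le e^dQ_S^{102}.
\end{equation}
Both are trivial if $s'=0$. Otherwise the first follows from $Y\le100s'(1+(\log Q_S)/s')$. For the second, view $Y^{s'}$ as a product over the primes in $S$. Those of norm greater than $\sqrt Y$ contribute at most $Q_S^2$. There are at most $d\sqrt Y$ others, and they contribute at most $Y^{d\sqrt Y}\le e^{dY}=e^dQ_S^{100}$.

The first inequality in \eqref{eq:Y} and $d\le2s$ turn \eqref{eq:master} into
$$
\h(x)\le\bigl(c^s|D_K|H^{3rd}Q_S^3N_S(b)\bigr)^\nu,\qquad c=10^{44}\nu^4r^{6r}s .
$$
In case (i) we have $r\ge3$ and $\nu=4r^3$, so
$$
c\le10^{47}r^{10r}s\le(16r^3s)^{20r}.
$$
This proves (i). In case (ii) we have $m\ge3$, $r\ge2$ and $\nu=m^2r^2$. Then $10^{44}\le12^{7mr}$, $\nu^4\le12^{mr}$ and $r^{6r}\le r^{2mr}$, so $c\le(6rs)^{14mr}$. This proves (ii).

The second inequality in \eqref{eq:Y} turns \eqref{eq:master} into \eqref{eq:uniform}. In case (iii) we have $m\ge3$, $r\ge2$ and $\nu=m^4r^2$. Then $104\le6m^4$ and
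$$
10^{22}\nu^2r^{3r}\le(2r)^{37+8m+3r}\le(2r)^{16m^5r}.
$$
This proves (iii).\qed

\section{Preparations for proving Theorem \ref{T2}}

From now on we put $H=H(f)$, $\eta=\log(2H)$ and $L=K(\alpha_1)$, and $T$ is the set of places of $L$ above $S$. Let $(x,y)$ be a solution as in Theorem \ref{T2}, and put
$$
\xi=a_0(x-\alpha_1),\qquad\gamma_i=a_0(\alpha_1-\alpha_i),\qquad g(X)=\prod_{i=2}^r(X+\gamma_i)^{e_i}.
$$
Then $\xi\in O_T$, $g\in O_T[X]$ and $g(0)\ne0$, and $\h(\gamma_i)\le3\eta$ by \eqref{eq:roots}. With $b_0=a_0^{n-1}b$, the equation becomes $\xi^{e_1}g(\xi)=b_0y^m$. We shall apply Proposition \ref{P:main} to
\begin{equation}\label{eq:z}
z=\frac{b_0y^m}{\xi^n}=\prod_{i=2}^r\Bigl(1+\frac{\gamma_i}\xi\Bigr)^{e_i}\in L^* .
\end{equation}

\begin{lemma}\label{L:exp}
The number $z$ has the following properties.
\begin{enumerate}
\item[(i)] We have $\h(z)/n-4\eta\le\h(\xi)\le\h(z)+3n\eta$.
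\item[(ii)] If $z\ne1$, then $\mu_v\log^+|z-1|_v^{-1}\ge\mu_v\log^+|\xi|_v-4n\eta$ for each place $v$ of $L$.
\item[(iii)] If $m/e_1\in k\Z$, then \eqref{eq:power} holds with $A=4n^2(\eta+\log N_S(b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $1+\gamma_i/\xi$ has height at most $\h(\xi)+4\eta$, which gives the first inequality. Since $r\ge2$, at each place $v$ of the splitting field of $f$ there is an $i\ge2$ with $|1+\gamma_i/\xi|_v\le\max(1,|z|_v)$. Then $|1/\xi|_v\le\max(1,|z|_v)/|\gamma_i|_v$, up to a factor $2$ if $v$ is infinite. Hence $\h(\xi)\le\h(z)+\sum_{i\ge2}\h(\gamma_i)+\log2$.

(ii) We may assume $|\xi|_v\ge1$. Expanding the product in \eqref{eq:z} gives
$$
|z-1|_v\le\frac{\Pi_v}{|\xi|_v},\qquad\Pi_v=\prod_{i=2}^r\bigl(2\max(1,|\gamma_i|_v)\bigr)^{e_i}.
$$
As $g\in L[X]$, the number $\Pi_v$ is the same for all extensions of $v$ to the splitting field. So $\mu_v\log\Pi_v\le\sum_{i\ge2}e_i(\h(\gamma_i)+\log2)\le4n\eta$.

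(iii) Let $\fp\notin T$. Either $0\le\ord_\fp\xi\le\ord_\fp g(0)$, or else $\ord_\fp g(\xi)=\ord_\fp g(0)$ and then
$$
e_1\ord_\fp\xi=m\ord_\fp y+\ord_\fp b_0-\ord_\fp g(0).
$$
In both cases $\dist(\ord_\fp\xi,k\Z)\le\ord_\fp(b_0g(0))$. By \eqref{eq:z},
$$
\dist(\ord_\fp z,k\Z)\le(n+1)\ord_\fp(b_0g(0)).
$$
We sum over $\fp$ and use $\h(a_0^{n-1}g(0))\le4(n-1)\eta$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Since $N_S(y)\ge2$, Lemma \ref{L:exp}(i) gives
$$
m\log2\le\log N_S(b_0y^m)\le d\,\h(z\xi^n)\le d\bigl((n+1)\h(z)+3n^2\eta\bigr).
$$
Therefore
$$
m\le3nd\max\bigl(\h(z),10n^3s\eta\bigr).
$$
If $\h(z)\le10n^3s\eta$, then $m\le60n^4s^2H$ and we are done. So assume $\h(z)>10n^3s\eta$. Then $z\ne1$, and $k=m/(3nde_1)$ satisfies $k\le\h(z)$ and $m/e_1\in k\Z$.

As $\xi\in O_T$ and $\#T\le ns$, some $v\in T$ satisfies $\mu_v\log^+|\xi|_v\ge\h(\xi)/(ns)$. By parts (i) and (ii) of Lemma \ref{L:exp},
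$$
\mu_v\log^+\frac1{|z-1|_v}\ge\frac{\h(z)}{n^2s}-5n\eta\ge\frac{\h(z)}{2n^2s}.
$$
Thus Proposition \ref{P:main} applies with $V=\{v\}$, $G=100n^2s$ and $A$ as in Lemma \ref{L:exp}(iii). With $Y$ and $t$ as in that proposition, it gives
$$
m\le3n^2dA\cdot G^{10d_L}\cdot|D_L|\cdot P_S^n\cdot Y^t .
$$
Put $B=10n^2s\ge40$. We have $d_L\le2ns$, $t\le ns$ and $Y\le Gs\log^*P_S\le B^2\log^*P_S$. Using also Lemma \ref{L:disc}(ii), we find
\begin{align*}
3n^2dA&\le48n^4sH\log^*N_S(b)\le B^{ns}H\log^*N_S(b),\\
G^{10d_L}&\le(10B)^{20ns}\le B^{33ns},\\
|D_L|&\le B^{2ns}|D_K|^nH^{(2n-2)d},\\
Y^t&\le B^{2ns}(\log^*P_S)^{ns}.
\end{align*}
Multiplying these estimates proves the theorem.\qed

\section{Comments}

Proposition \ref{P:main} also solves the $S$-unit equation effectively. If $z$ and $1-z$ are $S$-units of $K$, then the argument at the start of Section 5, with $A=1$, gives
$$
\h(z)\le10^{20d}|D_K|\,Q_S\bigl(1+100d^{-1}\log Q_S\bigr)^{s'}.
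$$

The method does not recover the full strength of Baker's theory. For $z$ in a fixed finitely generated group, Proposition \ref{P:main} bounds $\log|z-1|_v^{-1}$ by a power of $\h(z)$ with exponent slightly below $1$, whereas \cite{Matveev,Yu} bound it by a multiple of $\log^*\h(z)$. Theorems \ref{T1} and \ref{T2} need only the weaker estimate.

\end{document}
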